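\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{bbm}

\newcommand{\mmp}{\mathbb{P}}
\newcommand{\me}{\mathbb{E}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\mn}{\mathbb{N}}
\newcommand{\dd}{{\rm d}}
\DeclareMathOperator{\1}{\mathbbm{1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assertion}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A short proof of the functional limit theorem for heavy-tailed
renewal shot noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Iksanov, Kabluchko, Marynych and Shevchenko proved that a renewal shot noise
process with infinite mean waiting times and a regularly varying response
converges in the Skorokhod space, after rescaling, to a fractionally integrated
inverse stable subordinator. We give a short proof of their theorem. The only
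probabilistic estimate needed is a bound on the expected maximum of geometric
random variables. One argument covers all admissible response functions, and it
also yields the continuity of the limit process.
\end{abstract}

\section{Introduction}

\subsection{Inverse stable subordinators and first-passage times}\label{W}

Fix $\alpha\in(0,1)$ and a subordinator $D_\alpha$ with
$\me e^{-sD_\alpha(1)}=\exp(-\Gamma(1-\alpha)s^\alpha)$, $s\geq 0$. The
{\it inverse $\alpha$-stable subordinator} is the process
$$W_\alpha(u):=\inf\{t\geq 0: D_\alpha(t)>u\},\quad u\in\mr.$$
It is nondecreasing and vanishes on $(-\infty,0]$. It is a.s.\ continuous,
because $D_\alpha$ is a.s.\ strictly increasing.

We write $D[0,\infty)$ and $D(0,\infty)$ for the spaces of c\`adl\`ag functions
on the indicated intervals, and $\Rightarrow$ for weak convergence with respect
to the $J_1$-topology. Locally uniform convergence implies $J_1$-convergence, and
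the converse is true when the limit is continuous; see \cite{Bil}.

Put $S_0:=0$ and $S_k:=\xi_1+\ldots+\xi_k$ for $k\in\mn$, where the $\xi_k$ are
independent and distributed as a positive random variable $\xi$. With
$\mn_0:=\mn\cup\{0\}$, let
$$\nu(t):=\#\{k\in\mn_0: S_k\leq t\},\quad t\in\mr,$$
which is also the time of first passage of $(S_k)$ above $t$. Our hypothesis on
$\xi$ is
\begin{equation}\label{tail}
a(t):=\mmp\{\xi>t\}~\sim~t^{-\alpha}\ell(t),\quad t\to\infty,
\end{equation}
with $\ell$ slowly varying at $\infty$. Under \eqref{tail} one has the classical
invariance principle (Corollary 3.4 in \cite{MS})
\begin{equation}\label{flt}
a(t)\nu(ut)\quad\Rightarrow\quad W_\alpha(u),\quad t\to\infty,
\end{equation}
on $D[0,\infty)$.

\subsection{Fractionally integrated inverse stable subordinators and earlier
work}

The {\it fractionally integrated inverse stable subordinator} with parameter
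$\beta\in\mr$ is the pathwise Lebesgue--Stieltjes integral
$$Y_{\alpha,\,\beta}(u):=\int_{[0,\,u)}(u-y)^\beta\,\dd W_\alpha(y),
\quad u\geq 0,$$
whose values lie a priori in $[0,\infty]$. Since $\dd W_\alpha$ has no atoms, it
does not matter whether the endpoint $u$ is included. This process describes the
large time behavior of the {\it renewal shot noise process}
$$X(t):=\sum_{k\geq 0}h(t-S_k)\1_{\{S_k\leq t\}},\quad t\geq 0,$$
when the response function $h$ varies regularly with index $\beta$. We refer to
$t-S_k$ as the {\it age} of the shot $S_k$ at time $t$.

For eventually nondecreasing $h$, a functional limit theorem was obtained by
Iksanov \cite{Iks}. For eventually nonincreasing $h$ and $\beta\in[-\alpha,0]$,
Iksanov, Marynych and Meiners \cite{IMM14} proved convergence of
finite-dimensional distributions. Convergence on $D(0,\infty)$ for monotone $h$
and all $\beta>-\alpha$ is the main limit theorem (Theorem 2.1) of Iksanov,
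Kabluchko, Marynych and Shevchenko \cite{IKMS}. Marynych and Verovkin
\cite[Section 3]{MV} later pointed out that a small change in that proof makes
monotonicity unnecessary. Limit theorems of this type for general counting
processes are studied in \cite{IR}.

The difficulty is that for $\beta<0$ the kernel $(u-y)^\beta$ is singular, so
the young shots have to be controlled at all times $u$ simultaneously. In
\cite{IKMS} this is done with a uniform H\"older-type estimate for $\nu$
(Proposition 4.1 there). That estimate is derived from a two-parameter dyadic
decomposition, distributional subadditivity of $\nu$, and exponential moment
bounds for $a(t)\nu(t)$ which rest on a Tauberian theorem. The proof also imports
four other results: the theorem for nondecreasing $h$ and a lemma on increments of
$\nu$ over bounded intervals, both from \cite{Iks}, a modulus of continuity of
$W_\alpha$ from \cite{OS}, and the continuity of $Y_{\alpha,\,\beta}$ from
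\cite{IMM13}. We are not aware of an earlier proof for $\beta<0$ that avoids
estimates of this kind.

None of these ingredients is used below. They are replaced by one observation:
{\it an interval of length $x$ cannot contain both ends of a jump longer than
$x$.} The largest number of shots in such an interval is therefore at most the
maximum of a known number of geometric random variables. The resulting first
moment bound disposes of the young shots and, by Fatou's lemma, of the singular
part of the limit as well. Apart from \eqref{flt}, which is also the starting
point in \cite{IKMS}, we rely only on Skorokhod's representation theorem and on
two textbook properties of regularly varying functions.

Two of the ideas are borrowed. The plan of cutting off the singularity and
treating the rest by Skorokhod's representation and integration by parts is that
of \cite{IKMS}. Viewing a longest run as a maximum of geometric variables is a
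classical device in coin tossing, see \cite{GSW}; for a single interval it gives
the familiar inequality $\me\nu(x)\leq 1/a(x)$.

The theorem is stated in Section \ref{main} and proved in Section \ref{proof}.
The Appendix records the two properties of regular variation and proves the
bound on the number of shots in an interval.

\section{Main result}\label{main}

\begin{thm}\label{thm}
Suppose that \eqref{tail} holds with $\alpha\in(0,1)$. Let $h:[0,\infty)\to\mr$
be a c\`adl\`ag function such that $h(t)\sim t^\beta\widehat{\ell}(t)$ as
$t\to\infty$, where $\beta>-\alpha$ and $\widehat{\ell}$ is slowly varying at
$\infty$. Then the paths of $Y_{\alpha,\,\beta}$ are a.s.\ finite and continuous
on $[0,\infty)$, and, as $t\to\infty$,
$$\frac{\mmp\{\xi>t\}}{h(t)}\sum_{k\geq 0}h(ut-S_k)\1_{\{S_k\leq ut\}}
\quad\Rightarrow\quad Y_{\alpha,\,\beta}(u)$$
both on $D[0,\infty)$ and on $D(0,\infty)$.
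\end{thm}

\begin{rem}
A right-continuous monotone function is c\`adl\`ag. Thus Theorem \ref{thm}
contains Theorem 2.1 of \cite{IKMS}, as well as its extension to eventually
monotone $h$ (Remark 2.2 there). Apart from the inclusion of the point $u=0$ when
$\beta<0$, the statement is known, and the contribution of this note is the
proof. The other results of \cite{IKMS}, which concern the range
$\beta\leq-\alpha$, H\"older continuity and the law of the iterated logarithm,
are neither used nor reproved here.
\end{rem}

\section{Proof of Theorem \ref{thm}}\label{proof}

For $0<x\leq s$, denote by $M(x,s)$ the largest number of the points
$S_0,S_1,\ldots$ that lie in one subinterval of $[0,s]$ of length at most $x$.
The following bound does not require \eqref{tail}. Its short proof is given in
the Appendix.

\begin{assertion}\label{window}
Whenever $0<x\leq s$ and $a(x)>0$,
$$a(x)\,\me M(x,s)\leq 3+\log(s/x).$$
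\end{assertion}

\begin{proof}[Proof of Theorem \ref{thm}]
Fix $T\geq 1$ and write $\|f\|:=\sup_{u\in[0,\,T]}|f(u)|$ and
$Y:=Y_{\alpha,\,\beta}$. For $t$ so large that $h(t)>0$, put
$\nu_t(y):=a(t)\nu(ty)$ and $h_t(x):=h(tx)/h(t)$. The process in the theorem is
then
$$X_t(u):=\int_{[0,\,u]}h_t(u-y)\,\dd\nu_t(y).$$
For $\delta\in(0,1/2]$ define the truncations
$$X_{t,\delta}(u):=\int_{[0,\,u-\delta]}h_t(u-y)\,\dd\nu_t(y),\qquad
Y_\delta(u):=\int_{[0,\,u-\delta]}(u-y)^\beta\,\dd W_\alpha(y),$$
both equal to $0$ for $u<\delta$, and the remainder
$$R_{t,\delta}:=\sup_{u\in[0,\,T]}\int_{(u-\delta,\,u]}|h_t(u-y)|\,\dd\nu_t(y).$$
By the definitions,
\begin{equation}\label{rem}
\|X_t-X_{t,\delta}\|\leq R_{t,\delta}\quad\text{and}\quad
\|X_{t,\varepsilon}-X_{t,\delta}\|\leq R_{t,\delta}
\quad\text{for }0<\varepsilon<\delta.
\end{equation}

\medskip
\noindent{\sc Step 1: young shots.} Choose $\rho$ with $0<2\rho<\alpha+\beta$. We
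claim that, for a constant $C$ not depending on $\delta$,
\begin{equation}\label{young}
\limsup_{t\to\infty}\me R_{t,\delta}\leq C\delta^\rho.
\end{equation}
The function $g(x):=|h(x)|/\big(a(x+1)(x+1)^{2\rho}\big)$ is locally bounded on
$[0,\infty)$, and $g(t)\sim h(t)/(a(t)t^{2\rho})$ is regularly varying of index
$\alpha+\beta-2\rho>0$. Hence Lemma \ref{rv}(b) gives, for all large $t$,
\begin{equation}\label{potter}
\frac{a(t)}{h(t)}\,|h(x)|\leq 2\,a(x+1)\Big(\frac{x+1}{t}\Big)^{2\rho},
\quad 0\leq x\leq t.
\end{equation}
Let also $t\geq 1/\delta$, and take any $u\in[0,T]$. The integral defining
$R_{t,\delta}$ is the sum of the left-hand side of \eqref{potter} over the shots
of age $x=ut-S_k\in[0,\delta t)$. Group these shots according to the $j\in\mn_0$
for which $2^j\leq x+1<2^{j+1}$. Only those $j$ with $2^j\leq 2\delta t$ occur.
The $j$th group lies in a subinterval of $[0,Tt]$ of length at most $2^j$, so it
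has at most $M(2^j,Tt)$ members. As $a$ is nonincreasing, each member contributes
at most $2a(2^j)(2^{j+1}/t)^{2\rho}$. These bounds do not involve $u$, whence
$$R_{t,\delta}\leq 2\sum_{j\geq 0:\,2^j\leq 2\delta t}
\Big(\frac{2^{j+1}}{t}\Big)^{2\rho}a(2^j)\,M(2^j,Tt).$$
Take expectations and apply Proposition \ref{window}. Since
$z^\rho(3+\log(T/z))$ is bounded for $z=2^j/t\in(0,1]$, there is
$C_1=C_1(\rho,T)$ such that
$$\me R_{t,\delta}\leq C_1\sum_{j\geq 0:\,2^j\leq 2\delta t}
\Big(\frac{2^j}{t}\Big)^{\rho}\leq\frac{C_1(2\delta)^\rho}{1-2^{-\rho}}.$$
This proves \eqref{young}.

\medskip
\noindent{\sc Step 2: old shots.} From now on $t$ tends to $\infty$ along an
arbitrary fixed sequence. By \eqref{flt}, the continuity of $W_\alpha$ and
Skorokhod's representation theorem (Theorem 6.7 in \cite{Bil}), we may assume
that $\nu_t\to W_\alpha$ locally uniformly a.s. Since $X_t$, $X_{t,\delta}$ and
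$R_{t,\delta}$ are functions of $\nu_t$ alone, their distributions are unchanged,
and \eqref{rem} and \eqref{young} remain in force.

If $f$ is nondecreasing, right-continuous and zero on $(-\infty,0)$, integration
by parts gives
$$\int_{[0,\,u-\delta]}(u-y)^\beta\,\dd f(y)=\delta^\beta f(u-\delta)
+\beta\int_\delta^T f(u-x)x^{\beta-1}\,\dd x,\quad u\in[0,T].$$
Taking $f=W_\alpha$ shows that $Y_\delta$ is continuous. Taking also $f=\nu_t$
and subtracting, we obtain
\begin{align}\label{old}
\|X_{t,\delta}-Y_\delta\|&\leq\nu_t(T)\sup_{x\in[\delta,\,T]}|h_t(x)-x^\beta|
\notag\\
&\quad+\big(\delta^\beta+|T^\beta-\delta^\beta|\big)\|\nu_t-W_\alpha\|
~\to~0\quad\text{a.s.},
\end{align}
where the supremum tends to $0$ by Lemma \ref{rv}(a).

\medskip
\noindent{\sc Step 3: removing the truncation.} Let $t\to\infty$ in the second
inequality of \eqref{rem}. In view of \eqref{old},
$$\|Y_\varepsilon-Y_\delta\|\leq\liminf_{t\to\infty}R_{t,\delta}\quad\text{a.s.}$$
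As $\varepsilon\downarrow 0$, monotone convergence gives
$Y_\varepsilon(u)\uparrow Y(u)$ for every $u$, so the same bound holds for
$\|Y-Y_\delta\|$. Fatou's lemma and \eqref{young} now yield
\begin{equation}\label{limit}
\me\|Y-Y_\delta\|\leq C\delta^\rho.
\end{equation}
Being monotone in $\delta$, the norm $\|Y-Y_\delta\|$ therefore tends to $0$
a.s.\ as $\delta\downarrow 0$. In particular, $Y$ is a.s.\ finite and continuous
on $[0,T]$. Finally,
$$\|X_t-Y\|\leq R_{t,\delta}+\|X_{t,\delta}-Y_\delta\|+\|Y_\delta-Y\|,$$
so that \eqref{young}, \eqref{old}, \eqref{limit} and Markov's inequality imply
$$\limsup_{t\to\infty}\mmp\{\|X_t-Y\|>3\theta\}\leq 2C\delta^\rho/\theta$$
for every $\theta>0$. Letting $\delta\downarrow 0$, we conclude that
$\|X_t-Y\|\to 0$ in probability. As $T$ and the sequence of $t$'s were arbitrary,
$X_t\Rightarrow Y$ on $D[0,\infty)$ and on $D(0,\infty)$.
\end{proof}

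\section{Appendix}

The two parts of the next lemma are contained in Theorems 1.5.2 and 1.5.3 of
\cite{BGT}, respectively.

\begin{lemma}\label{rv}
Let $f:[0,\infty)\to\mr$ be measurable, locally bounded, eventually positive and
regularly varying at $\infty$ of index $\gamma$. Then, as $t\to\infty$,
\begin{itemize}
\item[\rm(a)] $f(tx)/f(t)\to x^\gamma$ uniformly for $x$ in compact subsets of
$(0,\infty)$;
\item[\rm(b)] $\sup_{x\in[0,\,t]}f(x)\sim f(t)$, provided that $\gamma>0$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{window}]
Put $p:=a(x)$, and cut the sequence $S_0,S_1,\ldots$ into blocks at the jumps
longer than $x$. That is, with $\tau_0:=0$ and
$\tau_i:=\inf\{k>\tau_{i-1}:\xi_k>x\}$, the $i$th block consists of the points
$S_k$ with $\tau_{i-1}\leq k<\tau_i$. Its size $G_i:=\tau_i-\tau_{i-1}$ is
geometric with success probability $p$, so
$$\mmp\{G_i>1+y\}=(1-p)^{\lfloor y\rfloor+1}\leq e^{-py},\quad y\geq 0.$$
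Points of different blocks are more than $x$ apart. Consequently, an interval of
length at most $x$ meets at most one block. Also, the $i$th block starts at
$S_{\tau_{i-1}}\geq(i-1)x$, so it can meet $[0,s]$ only if
$i\leq s/x+1\leq 2s/x=:m$. Thus $M(x,s)\leq\max_{i\leq m}G_i$, and the union
bound gives
$$\me M(x,s)\leq 1+\int_0^\infty\min(1,me^{-py})\,\dd y=1+\frac{1+\log m}{p}.$$
Multiply by $p$ and use $p+1+\log 2\leq 3$.
\end{proof}

\end{document}
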